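\documentclass[12pt]{amsart}

\usepackage[text={425pt,650pt},centering]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\CC}{\boldsymbol{\mathcal C}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Stability of the free boundary via the maximum principle]{Stability of the free boundary in the obstacle problem via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Serfaty and Serra on the classical obstacle problem in $\R^n$, $n\ge2$. If the obstacle is a $C^{k+1,\alpha}$ function of $x$ and of a parameter $t$, then a regular free boundary moves with a $C^{k-1,\alpha}$ velocity and, for $k\ge2$, a $C^{k-2,\alpha}$ acceleration.

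We first differentiate the solution in $t$, using the maximum principle, and then read off the motion of the free boundary from the level sets of a directional derivative. The proof needs no layer potentials and no reduction to monotone perturbations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation of the problem}

Take a solution of the obstacle problem with a regular free boundary, and let the obstacle vary with a parameter $t$. Does the free boundary have a velocity and an acceleration, and how smooth are they? Schaeffer \cite{Sch} approached the stability question through the Nash--Moser theorem, and Blank \cite{Bl} showed that the displacement is $O(t)$. The answer for obstacles of finite smoothness is due to Serfaty and Serra \cite{SS}. Their theorem describes how a Coulomb equilibrium measure responds to a change of external field, and it is used in this form in \cite{LS}.

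Some first order statements are known in other settings. Mignot \cite{Mi} proved that the solution is directionally differentiable in the energy space; see \cite{CLLOZ} for a recent variant. Collins, Kim and Munoz \cite{CKM} proved that an expanding Hele-Shaw front is $C^1$ in space-time away from collision times. For the theorem of \cite{SS} itself we know of no proof besides the original one.

That proof studies the difference quotients of the free boundary. It represents those of the solution by approximate single and double layer potentials, and closes H\"older estimates on the resulting implicit equations. This is done for nested contact sets, and a two-parameter family of obstacles then gives the general case. Here we proceed in the opposite order. Each $t$-derivative of the solution solves a Dirichlet problem whose data are already known, and it determines the corresponding derivative of the free boundary explicitly. No integral equation appears.

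\subsection{Setting of the study}

Let $n\ge2$, $k\ge1$, $\alpha\in(0,1)$ and $R>0$. Let $h=h^t(x)$ be continuous on $[-1,1]\times\R^n$ and of class $C^{k+1,\alpha}$ on $[-1,1]\times\overline{B_R}$. Let $c=c^t\in C^2([-1,1])$, with $c>0$ if $n=2$. A dot denotes $\partial_t$, and ``resp.'' introduces the case $n=2$. We consider the solutions of
\begin{equation}\label{obst}
\min\{-\Delta u^t,u^t-h^t\}=0\ \text{ in }\R^n,\qquad
\lim_{|x|\to\infty}u^t=c^t,\quad\text{resp. }\lim_{|x|\to\infty}\frac{u^t}{-\log|x|}=c^t .
\end{equation}
We write
\[
K^t=\{u^t=h^t\},\qquad \Omega^t=\R^n\setminus K^t,\qquad \Gamma^t=\partial\Omega^t,
\]
and $\nu^t$ for the unit normal to $\Gamma^t$ that points into $\Omega^t$.

Set $\ell=1$, resp.\ $\ell(x)=1+\log^+|x|$, and call a function \emph{negligible} if it is $o(\ell)$ at infinity. Following \cite{SS}, we assume that
\begin{equation}\label{H1}
h^t-h^0\text{ is negligible, and its Laplacian has compact support in }B_R .
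\end{equation}
We also assume that there are $\rho>0$ and an open set $U\subset B_R$ such that
\begin{equation}\label{H2}
\Delta h^0\le-\rho\ \text{ in }\overline U,\qquad u^0-h^0\ge\rho\,\ell\ \text{ in }\R^n\setminus U .
\end{equation}
Finally, $\Gamma^0$ is nonempty and regular, in the sense that
\begin{equation}\label{H3}
\text{a ball of radius $\rho$ in $\Omega^0$ and one in $K^0$ touch each point of $\Gamma^0$.}
\end{equation}

The estimates depend on
\[
\CC=\big\{n,k,\alpha,R,\rho,\|h\|_{C^{k+1,\alpha}([-1,1]\times\overline U)},\|c\|_{C^2([-1,1])}\big\},
\]
to which $\inf c$ is added if $n=2$. Our $C^{m,\alpha}$ norm is the sum of the $C^{0,\alpha}$ norms of the derivatives of order at most $m$. The length of the time interval also depends on
\[
\mu=\inf_{U\cap\Omega^0}\frac{u^0-h^0}{\dist(\cdot,K^0)^2}\qquad\text{and}\qquad L=\sup_{[-1,1]\times B_R}|\dot h| .
\]
This is not a further hypothesis, since $\mu>0$ automatically (Lemma \ref{l.reg}).

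\subsection{Main result}

\begin{theorem}[Serfaty--Serra]\label{main}
Assume \eqref{obst}--\eqref{H3}. There are constants $C_\circ=C_\circ(\CC)$ and $t_\circ=t_\circ(\CC,\mu,L)>0$, and $C^{k,\alpha}$ diffeomorphisms $\Psi^t$ of $\R^n$, equal to the identity outside $U$, with the following properties for $|t|<t_\circ$.

{\rm(i)} We have $\Psi^t(\Omega^0)=\Omega^t$ and $\Psi^t(\Gamma^0)=\Gamma^t$. The map $t\mapsto\Psi^t-\id$ is $C^1$ for the uniform norm, and
\[
\|\Psi^t-\id\|_{C^{k,\alpha}(\R^n)}+\|\dot\Psi^t\|_{C^{k-1,\alpha}(\R^n)}\le C_\circ .
\]

{\rm(ii)} Let $V^t$ be the solution of
\begin{equation}\label{dir}
\begin{cases}
\Delta V^t=-\Delta\dot h^t&\text{in }\Omega^t,\\
V^t=0&\text{on }\Gamma^t,\\
V^t\to\dot c^t,\ \text{ resp. }V^t/(-\log|x|)\to\dot c^t\quad&\text{as }|x|\to\infty .
\end{cases}
\end{equation}
Then $\dot u^t=\dot h^t+V^t\chi_{\Omega^t}$ in $\R^n$, and
\begin{equation}\label{vel}
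\big(\dot\Psi^t\circ(\Psi^t)^{-1}\big)\cdot\nu^t=\frac{\partial_{\nu^t}V^t}{\Delta h^t}\qquad\text{on }\Gamma^t .
\end{equation}

{\rm(iii)} If $k\ge2$, then $t\mapsto\Psi^t-\id$ is $C^2$ for the uniform norm, and
\[
\|\ddot\Psi^t\|_{C^{k-2,\alpha}(\R^n)}\le C_\circ .
\]
Moreover $\dot u^t(x)$ is Lipschitz in $t$, its derivative $\ddot u^t(x)$ exists for $x\notin\Gamma^t$, and
\begin{equation}\label{uddot}
\Big\|\frac{\ddot u^t}{1+|\ddot c^t|\,\ell}\Big\|_{L^\infty(\R^n)}
+\|\nabla\ddot u^t\|_{C^{k-2,\alpha}(\overline{\Omega^t})}
+\|\nabla\ddot u^t\|_{C^{k-2,\alpha}(K^t)}\le C_\circ ,
\end{equation}
where each H\"older norm uses the one-sided limits on $\Gamma^t$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{SS}, with three corrections to the statement in the arXiv version.

(a) One display there has $C^{k-1,\alpha}$ in place of $C^{k+1,\alpha}$ for the regularity of $h$. Also, the planar case of \eqref{H2} is written with the weight $-\log|x|$, which has the wrong sign.

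(b) The H\"older bound in \eqref{uddot} is stated there on $(\Omega^0\cup\Omega^t)^c\cup\overline{\Omega^0\cap\Omega^t}$. These two pieces lie in $K^t$ and in $\overline{\Omega^t}$, and they must be taken separately because $\ddot u^t$ jumps across $\Gamma^t$. Our weight matters only if $n=2$ and $\ddot c^t\ne0$. In that case $\ddot u^t\sim-\ddot c^t\log|x|$ is unbounded.

(c) The dependence of $t_\circ$ on $\mu$ and $L$ is not listed there, but it cannot be avoided. Start from a smooth admissible $h^0$ and a constant $c$. Enlarging $R$, take $B_2(x_1)\subset B_R\setminus\overline U$ and $\xi\in C_c^\infty(B_2(x_1);[0,1])$ with $\xi=1$ in $B_1(x_1)$. The obstacles
\[
(1-\xi)h^0+\xi\,\big(u^0-|x-x_1|^2-\ep+t\big)
\]
satisfy the hypotheses with the set $U\cup B_1(x_1)$, and $\CC$ and $L$ are controlled uniformly as $\ep\downarrow0$. The solution is $u^0$ for $t\le\ep$, and an isolated contact point appears at $t=\ep$. Hence $t_\circ\le\ep$. The obstacles $h^0+t\ep^{-1}\xi\,(u^0-h^0)$, with the original $U$, show in the same way that $L$ is needed.
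\end{remark}

\subsection{Open questions}

Serfaty and Serra ask whether $\Psi$ can be taken jointly $C^{k,\alpha}$ in $(t,x)$, and whether their theorem extends to fully nonlinear or fractional operators. We do not address these questions.

\subsection{Structure of the proof and organisation of the paper}

In Section \ref{s.prel} we show that the surfaces $\Gamma^t$ are uniformly regular, and we describe them by a scalar function $\eta^t$ along a transversal field $N$. The only input from free boundary regularity is the classical theorem that flat free boundaries are smooth. It involves no parameter and is also used in \cite{SS}. Appendix \ref{app} proves it in the form we need.

The main argument is in Section \ref{s.der} and has three steps.
\begin{enumerate}
\item The difference $u^\tau-u^t$ lies between the harmonic extensions of $h^\tau-h^t$ from $K^t$ and from $K^\tau$. This gives $\dot u^t$.
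\item The level sets $\{\partial_N(u^t-h^t)=\ep\}$ lie in $\Omega^t$, where the ordinary implicit function theorem applies. Letting $\ep\downarrow0$ turns each $t$-derivative of $u$ into one of $\eta$.
\item With $\dot\eta^t$ known, the maximum principle in $\Omega^t\cap\Omega^\tau$ gives $\ddot u^t$. The second step then gives $\ddot\eta^t$.
\end{enumerate}
The maximum principle needs no regularity of $\Omega^t\cap\Omega^\tau$, so the contact sets need not be nested.

The first step is a form of the envelope argument of convex optimization, and the third is Hadamard's formula for the variation of a Dirichlet problem. The use of $\partial_N(u-h)$ as a coordinate goes back to Kinderlehrer and Nirenberg \cite{KN} and appears, at $t=0$, in \cite{SS}. The function $\eta^t$, and the construction of $\Psi^t$ from it in Section \ref{s.proof}, are adapted from \cite{SS}.

\section{Preliminaries}\label{s.prel}

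Constants $C$ depend only on $\CC$. The times $t,\tau$ belong to $I=(-t_\circ,t_\circ)$, where $t_\circ=t_\circ(\CC,\mu,L)$ will be decreased finitely many times. We set
\[
w^t=u^t-h^t,\qquad f^t=-\Delta h^t,
\]
and we let $d$ be the signed distance to $\Gamma^0$, positive in $\Omega^0$. Derivatives on $\Gamma^t$ are limits from $\Omega^t$.

\subsection{Known results}

\emph{Maximum principle.} Let $D$ be the complement of a compact set, which is nonempty if $n=2$. If $v\in C(\overline D)$ is negligible and subharmonic in $D$, and $v\le M$ on $\partial D$ with $M\ge0$, then $v\le M$ in $D$. This applies to $D=\Omega^t$ whenever $K^t$ is bounded. Indeed, for $n=2$ the function $u^t$ tends to $-\infty$, so it is not harmonic in the whole plane.

\smallskip
\emph{Schauder estimate.} We say that $\Gamma^t$ is \emph{uniformly $C^{m,\alpha}$} if, in each ball of radius $1/C$ centered on $\Gamma^t$, the set $\Omega^t$ is a rotated epigraph of a function with $C^{m,\alpha}$ norm at most $C$. Suppose that this holds with $m\ge1$, and that $K^t\subset B_R$. Then every $\varphi\in C^{m,\alpha}(\Gamma^t)$ has a unique negligible harmonic extension $H$ to $\Omega^t$, and
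\begin{equation}\label{schauder}
\|H\|_{C^{m,\alpha}(\overline{\Omega^t})}\le C\|\varphi\|_{C^{m,\alpha}(\Gamma^t)} .
\end{equation}
See \cite[Section 8.11]{GT} for $m=1$ and \cite[Chapter 6]{GT} for $m\ge2$. Existence reduces to the bounded case by a Kelvin transform.

\smallskip
\emph{The obstacle problem} (see \cite{Caf2,PSU}). In $B_R$, the function $w=w^t$ is locally $W^{2,p}$ for all $p<\infty$, hence $C^1$, and with $f=f^t$ it satisfies
\begin{equation}\label{zero}
w\ge0,\qquad\Delta w=f\chi_{\{w>0\}} .
\end{equation}
Solutions of \eqref{zero} are nondegenerate:
\begin{equation}\label{nondeg}
\text{if $w(x)>0$ and $f\ge\lambda>0$ in $B_r(x)$, then }\sup_{B_r(x)}w\ge\frac{\lambda r^2}{2n} .
\end{equation}

\begin{proposition}[\cite{Caf1,KN,Bl}; see Appendix \ref{app}]\label{p.flat}
There are $\ep_0>0$ and $C$, depending only on $n,k,\alpha$, such that the following holds. If $w$ solves \eqref{zero} in $B_1$ and
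\[
\|f-1\|_{C^{k-1,\alpha}(B_1)}+\|w-\tfrac12(x_n)_+^2\|_{L^\infty(B_1)}\le\ep_0,
\]
then $\{w>0\}=\{x_n>\gamma(x')\}$ in $B_{1/4}$, where $\|\gamma\|_{C^{k,\alpha}(B'_{1/4})}\le C$.
\end{proposition}

\subsection{Reduction to constant $c$}

By \eqref{H1}, the function $h^t-h^0$ is given outside $B_R$ by the Poisson integral of its values on $\partial B_R$. Hence $\dot h^t$ exists everywhere and is negligible, and $|h^t-h^0|\le L|t|$ in $\R^n$.

If $n=2$, take a ball $B_\rho(x_0)\subset K^0$. The maximum principle for $\pm(u^0+c^0\log|x-x_0|)$ in $\Omega^0$ gives
\begin{equation}\label{growth}
|u^0|\le C\ell .
\end{equation}
By \eqref{H2} we therefore have, outside $U$,
\[
(u^0-c^0)-(h^t-c^t)\ge\rho-(L+C)|t|,\quad\text{resp.}\quad
\frac{u^0}{c^0}-\frac{h^t}{c^t}\ge\frac{\rho-(L+C)|t|}{c^t}\,\ell .
\]

\emph{Until the last step of Section \ref{s.proof}, we replace $(u^t,h^t)$ by $(u^t-c^t,h^t-c^t)$, resp.\ by $(u^t/c^t,h^t/c^t)$.} The new functions solve \eqref{obst} with $c\equiv0$, resp.\ $c\equiv1$, and have the same contact sets. In particular $u^\tau-u^t$ is now negligible. For some $\lambda=\lambda(\CC)>0$ we have
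\begin{equation}\label{data}
\begin{gathered}
\|\partial_t^jh^t\|_{C^{k+1-j,\alpha}(\overline U)}\le C\quad(j=0,1,2),\\
|f^t-f^0|\le C|t|^\alpha\ \text{ and }\ f^t\ge\lambda\ \text{ in }U,\qquad u^0-h^t\ge\lambda\ \text{ outside }U .
\end{gathered}
\end{equation}
All the derivatives bounded in the first line are continuous in $(t,x)$.

\subsection{Uniform regularity in space}

\begin{lemma}\label{l.lip}
We have $K^t\subset U$ and $|u^\tau-u^t|\le C|\tau-t|$ in $\R^n$. In particular $|w^\tau-w^t|\le C|\tau-t|$ in $U$.
\end{lemma}

\begin{proof}
The function $u^\tau-u^t$ is superharmonic in $\Omega^t$, and it is at least $h^\tau-h^t$ on $K^t$. Thus $u^\tau-u^t\ge-C|\tau-t|$ whenever $K^t\subset U$. This applies to $t=0$, and with \eqref{data} it gives $u^\tau>h^\tau$ outside $U$. So it applies to every $t\in I$, and we conclude by exchanging $t$ and $\tau$.
\end{proof}

\begin{lemma}\label{l.reg}
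We have $\mu>0$, $\dist(K^0,\R^n\setminus U)\ge1/C$, and
\begin{equation}\label{close}
\Omega^t\triangle\Omega^0\subset\{d^2\le C(1+\mu^{-1})|t|\} .
\end{equation}
Moreover $\Gamma^t$ is uniformly $C^{k,\alpha}$, and
\begin{equation}\label{space}
\|\nabla u^t\|_{C^{k,\alpha}(\overline{\Omega^t})}\le C,\qquad D^2w^t=f^t\,\nu^t\otimes\nu^t\ \text{ on }\Gamma^t .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} The function $\partial_iu^t$ is negligible, harmonic in $\Omega^t$, and equal to $\partial_ih^t$ on $\Gamma^t$. If $\Gamma^t$ is uniformly $C^{k,\alpha}$, then \eqref{schauder} gives the bound in \eqref{space}. The identity follows, because $\nabla w^t=0$ and $\Delta w^t=f^t$ on $\Gamma^t$.

\emph{Step 2.} By \eqref{H3}, the surface $\Gamma^0$ is uniformly $C^{1,1}$. So Step 1 applies at $t=0$ with $1$ in place of $k$. In particular $|\nabla w^0|\le C$ in $U$. Since $w^0\ge\lambda$ on $\partial U$, we get $\dist(K^0,\R^n\setminus U)\ge1/C$. Taylor's formula and \eqref{H3} also give
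\begin{equation}\label{taylor}
\big|w^0(z+x)-\tfrac12f^0(z)(x\cdot\nu^0(z))_+^2\big|\le C|x|^{2+\alpha}\qquad(z\in\Gamma^0,\ |x|\le1/C).
\end{equation}
Thus $w^0\ge\lambda d^2/4$ in $\Omega^0$ near $\Gamma^0$, and $\mu>0$ by compactness.

\emph{Step 3.} If $x\in K^t\setminus K^0$, then $\mu\,d(x)^2\le Cw^0(x)\le C|t|$. If $x\in K^0\setminus K^t$, then \eqref{nondeg} gives $\lambda d(x)^2/(2n)\le\sup_{K^0}w^t\le C|t|$. This proves \eqref{close}.

For $z\in\Gamma^0$, consider $w^t(z+rx)/(r^2f^0(z))$, in coordinates where $\nu^0(z)=e_n$. By \eqref{data}, \eqref{taylor} and Lemma \ref{l.lip}, the quantity required to be small in Proposition \ref{p.flat} is at most $C(r^\alpha+|t|^\alpha+|t|r^{-2})$. Fix $r=r(\CC)$, and then $t_\circ$, so that this is less than $\ep_0$. By \eqref{close} we may assume that the balls $B_{r/8}(z)$ cover $\Gamma^t$. Hence $\Gamma^t$ is uniformly $C^{k,\alpha}$, and Step 1 concludes the proof.
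\end{proof}

\subsection{Scalar description of the free boundary (definition of $\eta^t$)}

By \eqref{H3}, the normal $\nu^0$ is Lipschitz. Extend it to a Lipschitz map from $\R^n$ to $\overline{B_1}$ and mollify. This gives a field $N$ with $|N|\le1$ and $\|N\|_{C^{k+1}}\le C$, such that $N(x)\cdot\nu^0(z)\ge\frac12$ when $z\in\Gamma^0$ and $|x-z|\le1/C$.

Let $\delta=\delta(\CC)$ be small, and let $T=\{|d|<\delta\}\subset U$. Once $\delta$ is fixed, \eqref{close} allows us to assume that
\begin{equation}\label{close2}
\Omega^t\triangle\Omega^0\subset\{|d|\le\delta/4\} .
\end{equation}
For $x\in T$ and $|s|\le6\delta$ we define
\[
W(t,x,s)=w^t(x+sN(x)),\qquad G=\partial_sW=N(x)\cdot\nabla w^t(x+sN(x)).
\]
Subscripts on $G$ denote partial derivatives.

\begin{lemma}\label{l.eta}
There is a continuous function $\eta=\eta^t(x):I\times T\to(-5\delta,5\delta)$ such that
\begin{equation}\label{eta}
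W>0\iff s>\eta^t(x),\qquad\text{and}\qquad G_s\ge\lambda/8\ \text{ for }s>\eta^t(x).
\end{equation}
Moreover $|\eta^\tau-\eta^t|\le C|\tau-t|^{1/2}$.
\end{lemma}

In particular $x+\eta^t(x)N(x)\in\Gamma^t$, $\ \Omega^t\cap T=\{\eta^t<0\}$, and $\Gamma^t=\{\eta^t=0\}$.

\begin{proof}
Let $z\in\Gamma^0$ be the point nearest to $x$, and let $y=x+sN(x)$. By \eqref{H3} we have $d(y)=(y-z)\cdot\nu^0(z)+O(\delta^2)$. Hence $d(y)\le-\delta$ for $s\le-5\delta$ and $d(y)\ge\delta$ for $s\ge5\delta$. By \eqref{close2}, $W=0$ in the first case and $W>0$ in the second.

Let $y_0=z+2\delta\nu^0(z)$. The ball $B_\delta(y_0)$ lies in $\Omega^0\cap\Omega^t$. Interpolating there between Lemma \ref{l.lip} and \eqref{space} gives $|D^2(w^t-w^0)(y_0)|\le C(|t|\delta^{-2}+\delta^\alpha)$. If $y\in\Omega^t$, a second use of \eqref{space} gives
\[
\big|D^2w^t(y)-f^0(z)\,\nu^0(z)\otimes\nu^0(z)\big|\le C(|t|\delta^{-2}+\delta^\alpha).
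\]
Choosing $\delta$ and then $t_\circ$, we obtain $G_s\ge\lambda/8$ wherever $W>0$.

Thus $W$ is convex in $s$ on each interval where it is positive, and it cannot vanish at both ends of such an interval. This proves \eqref{eta}. Since $W=G=0$ at $s=\eta^t(x)$, we get $W\ge\frac{\lambda}{16}(s-\eta^t(x))_+^2$. As $W$ is Lipschitz in $(t,x)$, it follows that $|\eta^\tau(\bar x)-\eta^t(x)|^2\le C(|\tau-t|+|\bar x-x|)$.
\end{proof}

\section{Derivatives in the parameter}\label{s.der}

\subsection{Equation and estimate for $\dot u^t$}

For $\varphi\in C^{1,\alpha}(\overline U)$, let $E^t\varphi$ be the continuous negligible function that equals $\varphi$ on $K^t$ and is harmonic in $\Omega^t$. The operator $E^t$ is linear, and $|E^t\varphi|\le\sup_U|\varphi|$.

\begin{proposition}\label{p.first}
The derivative $\dot u$ exists and is continuous in $I\times\R^n$, and $\dot u^t=E^t\dot h^t$. Moreover $\|\dot u^t\|_{C^{k,\alpha}(\overline{\Omega^t})}\le C$, and
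\begin{equation}\label{cont}
|\dot u^\tau-\dot u^t|\le C\big(|\tau-t|+\|\eta^\tau-\eta^t\|_{L^\infty(T)}\big)\qquad\text{in }\R^n .
\end{equation}
\end{proposition}

\begin{proof}
Let $v^t=E^t\dot h^t$. By \eqref{schauder}, $\|v^t\|_{C^{k,\alpha}(\overline{\Omega^t})}\le C$.

\emph{Step 1.} We prove \eqref{cont} for $v$. By the maximum principle in $\Omega^t\cap\Omega^\tau$ and by symmetry, it suffices to do so at points $x\in K^\tau$. There $v^\tau=\dot h^\tau=\dot h^t+O(|\tau-t|)$. If also $x\in K^t$, we are done. Otherwise $x\in T$ and $\eta^t(x)<0\le\eta^\tau(x)$. Since $v^t-\dot h^t$ vanishes at $x+\eta^t(x)N(x)$, we get
\[
|v^t(x)-\dot h^t(x)|\le C|\eta^t(x)|\le C|\eta^\tau(x)-\eta^t(x)| .
\]

\emph{Step 2.} The function $u^\tau-u^t-E^t(h^\tau-h^t)$ is negligible and superharmonic in $\Omega^t$, and it equals $u^\tau-h^\tau\ge0$ on $K^t$. Hence it is nonnegative. Exchanging $t$ and $\tau$, we find
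\begin{equation}\label{sandwich}
E^t(h^\tau-h^t)\ \le\ u^\tau-u^t\ \le\ E^\tau(h^\tau-h^t)\qquad\text{in }\R^n .
\end{equation}
As $\ddot h$ is bounded in $U$, the quotient $(u^\tau-u^t)/(\tau-t)$ lies between $v^t$ and $v^\tau$, up to an error $O(|\tau-t|)$. By Step 1 and Lemma \ref{l.eta}, $v^\tau\to v^t$ uniformly as $\tau\to t$. Therefore $\dot u^t=v^t$.
\end{proof}

We write $V^t=\dot w^t=\dot u^t-\dot h^t$. This function vanishes on $K^t$.

\subsection{From the solution to the free boundary}

Consider the open set $\mathcal O=\{(t,x):t\in I,\ x\in\Omega^t\}$.

\begin{lemma}\label{l.level}
Let $m\in\{1,2\}$ with $m\le k$. Suppose that, for $1\le j\le m$, the derivative $\partial_t^ju$ exists and is continuous in $\mathcal O$, and that $\|\partial_t^ju^t\|_{C^{k+1-j,\alpha}(\overline{\Omega^t})}\le C$. Then, for $0\le j\le m$, the derivative $\partial_t^j\eta$ exists and is continuous in $I\times T$, and
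\begin{equation}\label{esteta}
\|\partial_t^j\eta^t\|_{C^{k-j,\alpha}(T)}\le C .
\end{equation}
Moreover $q^t(x):=G_t(t,x,\eta^t(x))$ is continuous in $I\times T$, and $\dot\eta^t=-G_t/G_s$ at $s=\eta^t(x)$.
\end{lemma}

\begin{proof}
In $\mathcal O$ the function $u$ is harmonic in $x$. So all spatial derivatives of $\partial_t^ju$ are continuous there, and the order of differentiation is irrelevant. Hence $G$ is $C^m$ in the open set $\{s>\eta^t(x)\}$. By \eqref{data}, \eqref{space} and the hypothesis, $\partial_t^jG(t,\cdot,\cdot)$ is bounded in $C^{k-j,\alpha}$ on this set, for $0\le j\le m$.

Let $0<\ep<\lambda\delta/8$. By \eqref{eta}, the equation $G(t,x,s)=\ep$ has a unique solution $s=\eta_\ep^t(x)$, and $0<\eta_\ep-\eta\le8\ep/\lambda$. By the implicit function theorem, $\eta_\ep$ is $C^m$ and
\begin{equation}\label{ift}
\nabla\eta_\ep=-\frac{\nabla_xG}{G_s},\qquad
\dot\eta_\ep=-\frac{G_t}{G_s},\qquad
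\ddot\eta_\ep=-\frac{G_{tt}+2G_{ts}\dot\eta_\ep+G_{ss}\dot\eta_\ep^2}{G_s}.
\end{equation}
The right-hand sides are evaluated at $s=\eta_\ep$, and the last formula is used only if $m=2$. Since $G_s\ge\lambda/8$, the first formula bounds $\eta_\ep^t$ in $C^{k,\alpha}(T)$, by induction on the number of derivatives. The other two then give \eqref{esteta} for $\eta_\ep$, uniformly in $\ep$.

Each derivative of $G$ in \eqref{ift} is $\alpha$-H\"older in $s\in(\eta^t(x),6\delta]$, uniformly in $(t,x)$. Its value at $s=\eta_\ep$ is continuous in $(t,x)$ and converges uniformly, as $\ep\downarrow0$, to its one-sided value at $s=\eta$. Thus $q$ is continuous, and $\partial_t^j\eta_\ep$ converges uniformly for $j\le m$. The lemma follows.
\end{proof}

By Proposition \ref{p.first}, the lemma applies with $m=1$. In particular
\begin{equation}\label{lipeta}
|\eta^\tau-\eta^t|\le C|\tau-t|,
\end{equation}
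which recovers the estimate of Blank in this setting. Let $y=x+\eta^t(x)N(x)$ and $a=N(x)\cdot\nu^t(y)$. Since $V^t=0$ on $\Gamma^t$, we have $q^t(x)=a\,\partial_{\nu^t}V^t(y)$. By \eqref{space} and \eqref{eta}, $G_s=a^2f^t(y)>0$ at $s=\eta^t(x)$. Therefore
\begin{equation}\label{speed}
a\,\dot\eta^t(x)=-\frac{\partial_{\nu^t}V^t}{f^t}(y),\qquad
-\dot\eta^t(x)\,q^t(x)=\frac{|\nabla V^t|^2}{f^t}(y).
\end{equation}

\subsection{Equation and estimate for $\ddot u^t$}

Let $k\ge2$, and let $Z^t$ be the negligible solution of
\begin{equation}\label{Z}
\Delta Z^t=0\ \text{ in }\Omega^t,\qquad Z^t=\ddot h^t+\frac{|\nabla V^t|^2}{f^t}\ \text{ on }\Gamma^t .
\end{equation}
The boundary datum is bounded in $C^{k-1,\alpha}$ by \eqref{data} and Proposition \ref{p.first}. Hence \eqref{schauder} gives
\begin{equation}\label{estZ}
\|Z^t\|_{C^{k-1,\alpha}(\overline{\Omega^t})}\le C .
\end{equation}

\begin{proposition}\label{p.second}
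In $\mathcal O$, the derivative $\ddot u$ exists, is continuous, and equals $Z$. Consequently Lemma \ref{l.level} applies with $m=2$.
\end{proposition}

\begin{proof}
We show that
\begin{equation}\label{expansion}
\sup_{\Omega^t\cap\Omega^\tau}\big|\dot u^\tau-\dot u^t-(\tau-t)Z^t\big|=o(|\tau-t|),
\end{equation}
uniformly for $t,\tau$ in a compact subinterval of $I$. This gives $\ddot u=Z$ in $\mathcal O$. Exchanging $t$ and $\tau$ and adding, we also get $\sup_{\Omega^t\cap\Omega^\tau}|Z^\tau-Z^t|=o(1)$, which gives the continuity.

The function in \eqref{expansion} is harmonic and negligible. So it suffices to estimate it at a point $x\in\partial(\Omega^t\cap\Omega^\tau)$. Such a point lies in the compact set $\{|d|\le\delta/4\}$, where $q$, $\dot\eta$ and $\ddot h$ are uniformly continuous. It also satisfies $\max\{\eta^t(x),\eta^\tau(x)\}=0$, so both numbers are $O(|\tau-t|)$ by \eqref{lipeta}. For $\sigma\in\{t,\tau\}$ we thus have
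\[
V^\sigma(x)=\int_{\eta^\sigma(x)}^0G_t(\sigma,x,s)\,ds=-\eta^\sigma(x)\,q^t(x)+o(|\tau-t|),
\]
because $G_t$ is H\"older in $s$ and $q^\sigma-q^t=o(1)$. Subtract these two identities and add $\dot h^\tau(x)-\dot h^t(x)$. We obtain
\[
\dot u^\tau(x)-\dot u^t(x)=(\tau-t)\big(\ddot h^t(x)-\dot\eta^t(x)\,q^t(x)\big)+o(|\tau-t|).
\]
The point $y=x+\eta^t(x)N(x)\in\Gamma^t$ is within $C|\tau-t|$ of $x$. By \eqref{speed}, \eqref{Z} and \eqref{estZ}, the coefficient of $\tau-t$ equals $Z^t(y)+o(1)=Z^t(x)+o(1)$. This proves \eqref{expansion}.
\end{proof}

\section{Proof of the main result}\label{s.proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1.} We construct $\Psi^t$. Take $\zeta\in C_c^\infty(T)$ with $\zeta=1$ on $\{|d|\le\delta/2\}$ and $\|\zeta\|_{C^{k+1}}\le C$, and set
\[
\Psi^t(x)=x+\zeta(x)\big(\eta^t(x)-\eta^0(x)\big)N(x).
\]
This map is the identity outside a fixed compact subset of $T\subset U$. Lemma \ref{l.level}, with $m=\min\{k,2\}$, gives the differentiability in $t$ and all the bounds on $\Psi$ in (i) and (iii).

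By \eqref{lipeta} and interpolation, we may assume that $|\Psi^t-\id|<\delta/4$ and $|D(\Psi^t-\id)|\le\frac12$. So $\Psi^t$ is a $C^{k,\alpha}$ diffeomorphism of $\R^n$. If $|d(x)|\le\delta/2$, then \eqref{eta} gives
\[
\Psi^t(x)\in\Omega^t\iff\eta^t(x)-\eta^0(x)>\eta^t(x)\iff x\in\Omega^0 .
\]
If $|d(x)|>\delta/2$, the first and last conditions are equivalent by \eqref{close2}. Thus $\Psi^t(\Omega^0)=\Omega^t$, and so $\Psi^t(\Gamma^0)=\Gamma^t$. For $x\in\Gamma^0$ we have $\Psi^t(x)=x+\eta^t(x)N(x)$. Hence \eqref{vel}, for the normalized problem, is the first identity in \eqref{speed}.

\emph{Step 2.} We collect the statements on $u$. Proposition \ref{p.first} shows that $\dot u^t$ equals $\dot h^t$ on $K^t$, is harmonic in $\Omega^t$, and is negligible. It is Lipschitz in $t$ by \eqref{cont} and \eqref{lipeta}.

Let $k\ge2$. In $\Omega^t$ we have $\ddot u^t=Z^t$, which satisfies \eqref{estZ}. An interior point $x$ of $K^t$ either lies outside $T$ or has $\eta^t(x)>0$. In both cases $x\in K^\tau$ for $\tau$ near $t$, so $\ddot u^t(x)=\ddot h^t(x)$, which is controlled by \eqref{data}. This proves \eqref{uddot} for the normalized problem.

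\emph{Step 3.} We undo the normalization, and now mark the normalized functions with a hat. If $n\ge3$, then $u=\hat u+c$, while $V$ and $\Delta h$ are unchanged. If $n=2$, then
\[
\dot u=c\,\partial_t\hat u+\dot c\,\hat u,\qquad
\ddot u=c\,\partial_t^2\hat u+2\dot c\,\partial_t\hat u+\ddot c\,\hat u,\qquad
V=c\,\hat V+\dot c\,\hat w .
\]
In both cases $V^t=\dot u^t-\dot h^t$ vanishes on $K^t$. It solves \eqref{dir}, because $\dot u^t$ is harmonic in $\Omega^t$ and both $\partial_t\hat u^t$ and $\dot h^t$ are negligible. The solution of \eqref{dir} is unique by the maximum principle. The quotient in \eqref{vel} is unchanged, since $\nabla\hat w^t=0$ on $\Gamma^t$. Finally, the additional terms in $\ddot u$ satisfy \eqref{uddot} by \eqref{growth}, Lemma \ref{l.lip}, \eqref{space} and Proposition \ref{p.first}.
\end{proof}

\appendix

\section{Regularity of flat free boundaries}\label{app}

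Proposition \ref{p.flat} is classical, but it is often stated for $f=1$ or without uniform constants. We therefore include a proof, for which we claim no novelty. Steps 1 and 2 follow the usual scheme of improvement of flatness by linearization, as in \cite{DS} for the one-phase problem and \cite{An} for an obstacle problem; see also \cite{Mo}. Step 3 is the argument of \cite{KN}. In this appendix, constants depend only on $n,k,\alpha$.

\begin{proof}[Proof of Proposition \ref{p.flat}]
The letter $A$ denotes affine functions with $|\nabla A|=1$. Suppose that $f\ge\frac12$ and $|w-\frac a2A_+^2|\le\ep r^2$ in $B_r(x_0)$, with $a\ge\frac12$ and $\ep$ small. Then, in $B_{3r/4}(x_0)$,
\begin{equation}\label{trap}
w>0\ \text{ where }A\ge C\sqrt\ep\,r,\qquad w=0\ \text{ where }A\le-C\sqrt\ep\,r .
\end{equation}
The first assertion is clear, and the second follows from \eqref{nondeg}.

\emph{Step 1.} We claim that there are $\theta,\kappa\in(0,\frac14)$ and $C_1$ with the following property. Suppose that $0\in\partial\{w>0\}$, that $0<\ep\le\kappa$, and that
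\[
|w-\tfrac12A_+^2|\le\ep,\qquad|f-1|\le\kappa\ep\qquad\text{in }B_1 .
\]
Then there is $\tilde A$ with $|\tilde A-A|\le C_1\ep$ in $B_1$ and $|w-\frac12\tilde A_+^2|\le\theta^{2+\alpha}\ep$ in $B_\theta$.

With $\theta$ and $C_1$ as chosen below, suppose that $w_j,f_j,A_j,\ep_j$ are counterexamples with $\kappa_j\to0$. Rotate so that $\nabla A_j=e_n$. By \eqref{trap}, $A_j\to x_n$. Let
\[
v_j=\ep_j^{-1}\big(w_j-\tfrac12(A_j)_+^2\big),\qquad\text{so that}\qquad
\ep_j\Delta v_j=f_j\chi_{\{w_j>0\}}-\chi_{\{A_j>0\}} .
\]
We have $|v_j|\le1$. Where $v_j>0$ we have $w_j>0$, and where $v_j<0$ we have $A_j>0$. Hence $\Delta|v_j|\ge-\kappa_j$ in $\{v_j\ne0\}$. By \eqref{trap} there are $\sigma_j\to0$ such that, in $B_{3/4}$, we have $v_j=0$ for $x_n\le-\sigma_j$ and $|\Delta v_j|\le\kappa_j$ for $x_n>\sigma_j$.

For $|z'|\le\frac12$, put $y=x-(z',-\sigma_j)$. In the half ball $\{|y|<\frac18,\ y_n>0\}$, compare $|v_j|$ with $64\big(|y|^2+(n+1)(y_n-y_n^2)\big)$, whose Laplacian is $-128$. This gives $|v_j|\le C(x_n+\sigma_j)_+$ in $B_{1/2}$. Together with interior estimates, it shows that a subsequence converges uniformly in $B_{1/2}$. The limit $v$ vanishes for $x_n\le0$ and is harmonic for $x_n>0$. By odd reflection there are $a\in\R$ and $b\in\R^{n-1}$ with
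\[
|v-(x_n)_+(a+b\cdot x')|\le C_0|x|^3\ \text{ in }B_{1/4},\qquad|a|+|b|\le C_0=C_0(n).
\]
Set $\tilde A_j=(1+\ep_j^2|b|^2)^{-1/2}\big(A_j+\ep_j(a+b\cdot x')\big)$. Then
\[
\ep_j^{-1}\big(w_j-\tfrac12(\tilde A_j)_+^2\big)\to v-(x_n)_+(a+b\cdot x')\qquad\text{uniformly in }B_{1/2}.
\]
This is a contradiction if $C_1=2C_0$ and $C_0\theta^{1-\alpha}\le\frac12$.

\emph{Step 2.} We prove the case $k=1$. Let $x_0\in\partial\{w>0\}\cap B_{1/2}$ and $r_j=\theta^j/2$. Apply Step 1 successively to $w(x_0+r_jx)/(f(x_0)r_j^2)$ with $\ep=M\ep_0r_j^\alpha$, where $M$ is large and $\ep_0\le\kappa/M$. We obtain $A_0=x_n,A_1,A_2,\dots$ such that
\[
|w-\tfrac12f(x_0)(A_j)_+^2|\le C\ep_0r_j^{2+\alpha},\qquad|A_{j+1}-A_j|\le C\ep_0r_j^{1+\alpha}\qquad\text{in }B_{r_j}(x_0).
\]
The $A_j$ converge, and their limit vanishes at $x_0$ by \eqref{trap}. So there is a unit vector $e(x_0)$, with $|e(x_0)-e_n|\le C\ep_0$, such that
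\begin{equation}\label{pointwise}
\big|w(x)-\tfrac12f(x_0)\big(e(x_0)\cdot(x-x_0)\big)_+^2\big|\le C\ep_0|x-x_0|^{2+\alpha}\qquad\text{in }B_{1/2}(x_0).
\end{equation}

By \eqref{trap} in $B_1$, the free boundary in $B_{1/2}$ lies in $\{|x_n|\le C\sqrt{\ep_0}\}$ and meets each vertical line over $B'_{1/3}$. By \eqref{trap} and \eqref{pointwise}, in $B_{1/4}(x_0)$ it lies in
\[
\big\{|e(x_0)\cdot(x-x_0)|\le C\sqrt{\ep_0}\,|x-x_0|^{1+\alpha/2}\big\},
\]
with $w>0$ above this set and $w=0$ below it. It is therefore the graph over $B'_{1/3}$ of a differentiable function $\gamma$, with normal $e$.

Let $x_0,x_1$ be points of this graph at distance $r\le1/20$. On $B_r(x_0+4re_n)$, their two profiles in \eqref{pointwise} are quadratic polynomials that differ by at most $Cr^{2+\alpha}$. Comparing the Hessians gives $|e(x_0)-e(x_1)|\le Cr^\alpha$. Hence $\|\gamma\|_{C^{1,\alpha}}\le C$.

\emph{Step 3.} Let $k\ge2$. Each $\partial_iw$ has bounded Laplacian above the graph and vanishes on it. By \cite[Section 8.11]{GT}, $w$ is bounded in $C^{2,\alpha}$ up to the graph, locally over $B'_{1/3}$. By \eqref{pointwise}, $w_{nn}\ge\frac12$ at points of $\{w>0\}$ within distance $1/C$ of the graph over $B'_{1/4}$. There $y=(x',w_n(x))$ is a $C^{1,\alpha}$ change of variables that flattens the free boundary.

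The Legendre transform $v(y)=x_ny_n-w(x)$ satisfies $\nabla v=(-\nabla'w,x_n)$. So it is bounded in $C^{2,\alpha}$ on half balls of radius $1/C$, and $v_{nn}=1/w_{nn}\ge1/C$. It solves the uniformly elliptic problem
\[
\sum_{i<n}v_{ii}-\frac{1+\sum_{i<n}v_{in}^2}{v_{nn}}=-f(y',v_n)\ \text{ for }y_n>0,\qquad v=0\ \text{ for }y_n=0 .
\]
Suppose that $v$ is bounded in $C^{m+1,\alpha}$, with $1\le m\le k-1$. Its tangential difference quotients then solve linear equations whose coefficients and right-hand sides are bounded in $C^{m-1,\alpha}$. The boundary Schauder estimates bound $v_i$ in $C^{m+1,\alpha}$ on a smaller half ball, for $i<n$. Solving the equation for $v_{nn}$ then bounds $v$ in $C^{m+2,\alpha}$. By induction $v$ is bounded in $C^{k+1,\alpha}$, and so $\gamma=v_n(\cdot,0)$ is bounded in $C^{k,\alpha}$.
\end{proof}

\end{document}
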